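\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
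\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ell}{\mathcal{E}\ell\ell}
\newcommand{\pt}{\mathrm{pt}}

\title{A short proof of the comparison theorems for\\ torus-equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grojnowski's equivariant elliptic cohomology is glued together from the Borel cohomology of fixed point sets. For a torus, Spong identified it with a theory built from double loop spaces and, on equivariantly formal complexes, with a theory built from the K-theory of single loop spaces. He identified Kitchloo's level $k$ theory with its twist by the Looijenga line bundle.

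We deduce all three results from one uniqueness theorem: a theory which is locally isomorphic to Grojnowski's is determined by its value on a point. No transition map has to be computed or compared, and equivariant formality is not needed.
\end{abstract}

\section{Introduction}

Complex analytic equivariant elliptic cohomology has both local and global constructions. Grojnowski \cite{Gr} assembled it from Borel cohomology, one small open set at a time. Kitchloo \cite{Ki} started instead from the K-theory of a free loop space, and Rezk \cite{Re} from the Borel cohomology of a double free loop space. For a torus $T$, Spong \cite{S1} developed holomorphic versions of both loop space constructions and proved that they recover Grojnowski's theory. The double loop case was published in \cite{S2}, on which the comparison in \cite{S3} also rests. Related work includes a de Rham model \cite{BET}, a construction at the Tate curve \cite{Lu}, and approaches through algebraic geometry \cite{ST,BK,LMN}.

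We give a simpler proof of the three main theorems of \cite{S1}. The statements come first, and the notation is explained below them. All theories are defined on finite $T$-CW complexes and take values in $\Z/2\Z$-graded coherent holomorphic sheaves.

\begin{theorem}[Corollary \ref{cor:AB}]\label{A}
As cohomology theories with values in $\cO_{E_{T,t}}$-algebras,
\[
\Ell^*_{T,t}\cong\cG^*_{T,t}.
\]
\end{theorem}

\begin{theorem}[Corollary \ref{cor:AB}]\label{B}
For $q=e^{2\pi i\tau}$, as cohomology theories with values in $\cO_{C_{T,q}}$-algebras,
\[
\cF^*_{T,q}\cong(\sigma_{T,\tau})_*\,\cG^*_{T,\tau}.
\]
\end{theorem}

\begin{theorem}[Corollary \ref{cor:C}]\label{C}
For $q=e^{2\pi i\tau}$ and every level $k>0$, as cohomology theories with values in $\cO_{C_{T,q}}$-modules,
\[
{}^k\cF^*_{T,q}\cong(\sigma_{T,\tau})_*\,\cG^*_{T,\tau}\otimes_{\cO_{C_{T,q}}}\cL^k_q.
\]
\end{theorem}

Here $t=(t_1,t_2)\in\C^2$ satisfies $\mathrm{Im}(t_1/t_2)>0$, and a subscript $\tau$ means $t=(\tau,1)$. With $\check T$ the cocharacter lattice, the underlying spaces are
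\[
E_{T,t}=\check T\otimes\big(\C/(\Z t_1+\Z t_2)\big),\qquad C_{T,q}=\check T\otimes(\C^\times/q^\Z),
\]
and $\sigma_{T,\tau}:E_{T,\tau}\cong C_{T,q}$ is induced by $z\mapsto e^{2\pi iz}$. Grojnowski's theory is $\cG$, the double and single loop theories are $\Ell$ and $\cF$, and Kitchloo's theory is ${}^k\cF$. The Looijenga line bundle $\cL^k_q$ is the value of ${}^k\cF_{T,q}$ on a point. In \cite{S1}, Theorems \ref{B} and \ref{C} are proved for equivariantly formal complexes. We do not make this assumption, and we also show that each isomorphism is the only one which is the identity on a point.

The proofs in \cite{S1,S2} first find local isomorphisms and then show that they fit together. The second task is the laborious one. In \cite[\S\S3.7, 4.5, 4.6, 5.2]{S1} it requires following a lattice action through the local isomorphisms and computing the transition maps, once for cohomology and once for K-theory, with further compatibility checks for the Chern character and the index map. We replace these calculations by Lemma \ref{lem:unique}, which says that a stable operation on a stalk of Grojnowski's theory is determined by its effect on a point. Suitably normalised local isomorphisms are therefore unique, and so they always fit together.

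The local part of the argument follows earlier ideas, although we prove it in full. The description of fixed loops is due to Kitchloo \cite{Ki} and Spong \cite{S1}, Definition \ref{def:lim} and Lemma \ref{lem:loc} appear for cohomology in \cite{S3}, and the holomorphic Chern character is due to Rosu \cite{Ro}. Lemma \ref{lem:unique} rests on the classical fact that rational cohomology has only scalar stable operations \cite{Se}; for operations in mod $p$ Borel cohomology, compare \cite{Gre}. Our contribution is Theorem \ref{thm:unique} and its use in the comparison.

\begin{conventions}
We write $\bT=\R/\Z$. Subgroups are closed. Cohomology and K-theory have complex coefficients unless stated otherwise. Sheaves are graded by parity, and are pulled back as $\cO$-modules.

The letter $\cS$ always denotes a finite set of subgroups of $T$ which contains $T$ and is closed under intersection. We write $\cC_\cS$ for the category of finite $T$-CW complexes with isotropy groups in $\cS$, and equivariant maps. Any finite collection of finite complexes lies in some $\cC_\cS$.

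A \emph{theory} over a complex manifold is a contravariant functor $\cE$ from finite $T$-CW complexes, or from some $\cC_\cS$, to graded $\cO$-modules, together with natural $\cO$-linear maps
\[
\delta:\widetilde\cE^{*+1}(S^1\wedge X)\longrightarrow\widetilde\cE^{*}(X)
\]
for pointed $X$. The tilde denotes the kernel of restriction to the basepoint. In a cohomology theory, $\delta$ is the inverse of the suspension isomorphism. Maps of theories are natural, graded and $\cO$-linear, and commute with $\delta$.
\end{conventions}

\section{Background}

This section treats Borel cohomology and equivariant K-theory together. We prove three lemmas by induction on cells, and then recall Grojnowski's construction.

\begin{notation}
Let $G=\fg/\check G$ be a torus, and regard its characters $\chi\in\hat G$ as linear forms on $\fg_\C$. Let $h$ stand for $H$ or $K$. The coefficient ring $h_G$ is the ring of regular functions on a group $S_G$, and each character determines an element $e_\chi\in h_G$:
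\[
\begin{array}{lll}
H_G=\Sym(\hat G\otimes\C),\quad & S_G=\fg_\C, & e_\chi=c_1(\C_\chi)=\chi;\\[2pt]
K_G=\C[\hat G], & S_G=\fg_\C/\check G=G_\C,\quad & e_\chi=[\C_\chi]-1=e^{2\pi i\chi}-1.
\end{array}
\]
For a subgroup $A\subset G$, let $A^\perp$ be the group of characters trivial on $A$. Since $\hat A=\hat G/A^\perp$, we have
\begin{equation}\label{eq:orbit}
h^*_G(G/A)=h_A=h_G/(e_\chi:\chi\in A^\perp),
\end{equation}
and it is enough to let $\chi$ run through generators of $A^\perp$. Let $S_A\subset S_G$ be the zero set of this ideal.

For a finite $G$-CW complex $Y$, the module $h_G^*(Y)$ is finitely generated, so the sheaf
\[
\bh_G(Y)=h^*_G(Y)\otimes_{h_G}\cO_{S_G}
\]
is coherent. It is a cohomology theory in $Y$, because rings of holomorphic germs are flat over $h_G$. In the two cases we denote it by $\cH_G(Y)$ and $\cK_G(Y)$.
\end{notation}

\subsection{Change of groups}

\begin{lemma}\label{lem:change}
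Let $G\to Q$ be a surjection of tori and $Y$ a finite $Q$-CW complex. The natural map of algebras $h_Q^*(Y)\otimes_{h_Q}h_G\to h_G^*(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
As $\hat Q\subset\hat G$, the ring $h_G$ is free over $h_Q$, so this is a map of cohomology theories. It is an isomorphism on orbits by \eqref{eq:orbit}, since a subgroup of $Q$ and its preimage in $G$ have the same annihilator.
\end{proof}

\subsection{Localisation}

\begin{definition}\label{def:lim}
For any Hausdorff $G$-space $W$, put
\[
\bh_G(W)=\varprojlim_{f:Y\to W}\bh_G(Y),
\]
where $f$ runs over equivariant maps from finite $G$-CW complexes. A section is thus a family $(\alpha_f)$ satisfying $\alpha_{f\circ g}=g^*\alpha_f$.
\end{definition}

\begin{remark}
In \cite{S1} the limit is taken over the finite subcomplexes of a $G$-CW approximation $Z\to W$. The result is the same. Indeed, using $Y\times[0,1]$ one sees that $\alpha_f$ depends only on the homotopy class of $f$. Every $f$ lifts up to homotopy to a finite subcomplex of $Z$, and any two lifts are homotopic in a larger finite subcomplex.
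\end{remark}

For an open set $\Omega\subset S_G$, let $W_\Omega$ be the set of points of $W$ whose isotropy group $A$ satisfies $S_A\cap\Omega\neq\emptyset$.

\begin{lemma}\label{lem:loc}
If $W'\subset W$ is an invariant subspace containing $W_\Omega$, then the restriction map $\bh_G(W)\to\bh_G(W')$ is an isomorphism over $\Omega$.
\end{lemma}

\begin{proof}
Equivariant maps can only enlarge isotropy groups, so $W\mapsto W_\Omega$ is a functor. For a finite complex $Y$, the subspace $Y_\Omega$ is a subcomplex. Each remaining cell has an orbit type $G/A$ with $\bh_G(G/A)|_\Omega=0$, by \eqref{eq:orbit}. Hence $\bh_G(Y)\cong\bh_G(Y_\Omega)$ over $\Omega$. Any $f:Y\to W$ restricts to $f':Y_\Omega\to W'$. The inverse we need sends $\alpha$ to the family whose value at $f$ is the unique extension of $\alpha_{f'}$ to $Y$.
\end{proof}

\subsection{The equivariant Chern character}

For a $T$-vector bundle $V$ on $X$, let $p_j\in H_T^{2j}(X)$ be the $j$th power sum of its equivariant Chern roots. In our coordinates the Chern character is the formal series
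\[
ch(V)=\sum_{j\geq0}(2\pi i)^jp_j/j!,
\]
so that $ch(\C_\chi)=e^{2\pi i\chi}$. It extends as usual to a multiplicative transformation on $K_T^*$ which commutes with suspension. We scale the Bott class so that $ch$ also respects periodicity. (To keep the integral Bott class and the usual $ch$, put $c_1(\C_\chi)=2\pi i\chi$ throughout instead. The proofs are unaffected.)

\begin{lemma}\label{lem:chern}
For each $\cS$ there is a neighbourhood $U$ of $0\in\ft_\C$ such that $ch$ induces a multiplicative isomorphism of theories on $\cC_\cS$,
\[
K^*_T(X)\otimes_{K_T}\cO_U\cong H^*_T(X)\otimes_{H_T}\cO_U.
\]
\end{lemma}

\begin{proof}
Put $M=H_T^*(X)$, and let $\fm_w\subset H_T$ be the ideal of $w\in\ft_\C$. Say that a series in $M$ converges to a global section of $\cH_T(X)$ if it converges absolutely to the image of that section in each finite-dimensional algebra
\[
M/\fm_w^nM=\cH_T(X)_w/\fm_w^n\cH_T(X)_w.
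\]
Such limits are unique by Krull's intersection theorem. They respect sums, products, induced maps and suspension.

We claim that $ch(V)$ converges. We may assume that $V$ has constant rank $r>0$. Newton's identities give the linear recurrence
\[
p_{j+r}=c_1p_{j+r-1}-c_2p_{j+r-2}+\dots\pm c_rp_j\qquad(j\geq0).
\]
Thus $p_j=\ell(C^jv)$ for some $v\in M^r$ and $H_T$-linear maps $C:M^r\to M^r$ and $\ell:M^r\to M$. Lifting along a surjection $H_T^N\to M^r$, we may take $v$ to be a vector of polynomials, $C$ a matrix of polynomials, and $\ell$ a map $H_T^N\to M$. The exponential series of $2\pi iC$ converges absolutely and locally uniformly, with all its derivatives. So $ch(V)$ converges to $\ell(e^{2\pi iC}v)$.

Treating odd classes by suspension, we obtain a multiplicative map between the two cohomology theories over all of $\ft_\C$. On $T/A$ it is the quotient map $\cO/(e^{2\pi i\chi}-1)\to\cO/(\chi)$, where $\chi$ runs through a finite set of generators of $A^\perp$. Choose $U$ so that $|\chi|<1$ on $U$ for all these generators and all $A\in\cS$. Then each $(e^{2\pi i\chi}-1)/\chi$ is a unit on $U$. The map is therefore an isomorphism over $U$ on the orbits in $\cC_\cS$, and hence on all of $\cC_\cS$.
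\end{proof}

\subsection{Grojnowski's theory}

\begin{notation}
Fix $t$, write $E=E_{T,t}=\ft_\C/(t_1\check T+t_2\check T)$, and let $\pi:\ft\to T$ be the quotient map. For $x\in\ft^2$ and $s\in\C^2$, put $s\cdot x=s_1x_1+s_2x_2$. Every $a\in E$ has the form $[t\cdot x]$. Let $T(a)$ be the closed subgroup generated by $\pi(x_1)$ and $\pi(x_2)$, and let $X^a$ be its fixed set in $X$. Near $a$ we use the coordinate $w\mapsto a+[w]$, where $w\in\ft_\C$ is small. In this coordinate,
\[
\cB_a(X)=H_T^*(X^a)\otimes_{H_T}\cO
\]
is a cohomology theory over a neighbourhood of $a$.
\end{notation}

Grojnowski's theory $\cG=\cG^*_{T,t}$ is constructed as follows; see \cite{Gr} and \cite[\S2.5]{S1}. Given $\cS$, one chooses sufficiently small neighbourhoods $U_a$ and glues the theories $\cB_a|_{U_a}$ on $\cC_\cS$ along multiplicative isomorphisms of theories. Shrinking the $U_a$ or enlarging $\cS$ does not change the result. We shall not need the formula for the gluing maps,\footnote{If $X^b\subset X^a$, one restricts to $X^b$, passes to a quotient $T/A$ by Lemma \ref{lem:change}, and translates by $b-a$. For translation to be $H_{T/A}$-linear, take $A$ to be the smallest member of $\cS$ containing $T(a)$ and $T(b)$. The group $\langle T(a),T(b)\rangle$ written in \cite{S1} can be too small, for instance when $a$ and $b$ are distinct torsion points.} only the following property.

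\begin{definition}
A theory $\cE$ over $E$ is \emph{locally Borel} if, for every $a\in E$ and every $\cS$, there are a neighbourhood $U$ of $a$ and an isomorphism $\cE|_U\cong\cB_a|_U$ of theories on $\cC_\cS$. It is \emph{multiplicatively} locally Borel if it takes values in $\cO$-algebras and these isomorphisms can be chosen to be maps of algebras.
\end{definition}

\begin{remark}
By construction, $\cG$ is multiplicatively locally Borel. Every locally Borel theory is a cohomology theory with coherent values, since the conditions are local and involve finitely many complexes at a time. Its value on a point is a line bundle in even degree.
\end{remark}

\section{A uniqueness theorem}

In this section we show that the line bundle $\cE(\pt)$ determines a locally Borel theory $\cE$. The main step concerns a single stalk.

\begin{lemma}\label{lem:unique}
Let $R=\cO_{\ft_\C,0}$, and let $B(X)=H_T^*(X^a)\otimes_{H_T}R$ be the stalk of $\cB_a(X)$ at $a$. Let $\theta$ be a natural $R$-linear endomorphism of $B$ on $\cC_\cS$ which commutes with suspension. If $\theta$ vanishes on $B(\pt)$, then $\theta=0$.
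\end{lemma}

\begin{proof}
Let $A$ be the smallest member of $\cS$ containing $T(a)$, and put $Q=T/A$. For $X$ in $\cC_\cS$ we have $X^a=X^A$, so restriction identifies $B(X)$ with $B(X^A)$. We may therefore assume that $X$ is a $Q$-complex, in which case $B(X)=H_Q^*(X)\otimes_{H_Q}R$ by Lemma \ref{lem:change}. All finite complexes with trivial or free $Q$-action belong to $\cC_\cS$, and we treat these first.

\emph{Trivial actions.} Since $\theta$ vanishes on $\widetilde B(S^0)\cong B(\pt)$, it vanishes on every $\widetilde B(S^n)$. If $Q$ acts trivially on $X$, then $H^*(X;\Q)$ generates $B(X)$ over $R$. By Serre's theorem \cite{Se}, rational stable cohomotopy and rational cohomology agree on finite complexes. So each class in $H^n(X;\Q)$ has a $j$-fold suspension which is pulled back along a map $S^j\wedge X_+\to S^{n+j}$. Hence $\theta$ kills these generators.

\emph{Free actions.} If $Q$ acts freely on $X$, then $H_Q^*(X)=H^*(X/Q)$. Thus $B(X/Q)\to B(X)$ is surjective, and $\theta$ vanishes on $B(X)$ by the first case.

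\emph{Arbitrary actions.} Let $M=H^*_Q(X)$, let $\fm\subset H_Q$ be the augmentation ideal, and fix $n$. As $M$ is finitely generated, $\fm^nM$ contains all classes of degree greater than some $N$. Choose a finite CW complex $Y$ and a map $Y\to EQ\times_QX$ which is injective on cohomology in degrees at most $N$; it suffices that $Y$ carry the finitely many cycles in a homology basis for these degrees. Pulling back the principal $Q$-bundle $EQ\times X$ to $Y$ gives a finite free $Q$-complex $P$ with an equivariant map $P\to X$.

The kernel of $M\to H_Q^*(P)=H^*(Y)$ lies in $\fm^nM$. Since $R$ is flat over $H_Q$, the kernel of $B(X)\to B(P)$ lies in $\fm^nB(X)$. By the second case, this kernel contains the image of $\theta$. That image therefore lies in $\bigcap_n\fm^nB(X)$, which is zero by Krull's intersection theorem.
\end{proof}

\begin{theorem}\label{thm:unique}
For any locally Borel theory $\cE$ there is a unique isomorphism of theories
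\[
\cG\otimes_{\cO_E}\cE(\pt)\cong\cE
\]
which is the identity on a point. If $\cE$ is multiplicatively locally Borel, this is an isomorphism of algebras $\cG\cong\cE$.
\end{theorem}

\begin{proof}
Both sides are locally Borel. Given $a$ and $\cS$, there is therefore an isomorphism between them on $\cC_\cS$ over a neighbourhood of $a$. On a point it is multiplication by a nowhere vanishing holomorphic function. Dividing by this function makes it the identity on a point.

Take two such normalised isomorphisms, defined for $(U,\cS)$ and $(U',\cS')$, and let $b\in U\cap U'$. On $\cC_{\cS\cap\cS'}$, the stalks at $b$ of both theories are isomorphic to that of $\cB_b$. The difference of the two isomorphisms is then an endomorphism to which Lemma \ref{lem:unique} applies, so it is zero. Hence the normalised isomorphisms agree wherever two of them are defined. They glue to an isomorphism over $E$ on all finite complexes, and the same argument proves uniqueness.

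In the multiplicative case the unit identifies $\cE(\pt)$ with $\cO_E$. The local isomorphisms can be chosen to be maps of algebras, and these are already normalised.
\end{proof}

\section{Elliptic cohomology and loops}

We now recall the double and single loop theories of \cite[Chapters 3 and 4]{S1} and show that they are locally Borel. One argument covers the two cases
\[
d=2,\quad h=H\qquad\text{and}\qquad d=1,\quad h=K,\quad t=(\tau,1).
\]
In the second case we identify $C_{T,q}$ with $E$ by means of $\sigma_{T,\tau}$.

\subsection{Construction of the theories}

The torus $G=\bT^d\times T$ acts on $L^dX=\Map(\bT^d,X)$ by $((r,g)\gamma)(s)=g\,\gamma(s-r)$. If $X$ is pointed, a map $f:Y\to L^dX$ gives a pointed map
\[
\Sigma f:S^1\wedge Y_+\longrightarrow L^d(S^1\wedge X),\qquad u\wedge y\longmapsto\big(s\mapsto u\wedge f(y)(s)\big).
\]
We make $X\mapsto\bh_G(L^dX)$ a theory over $S_G$ by taking $(\delta\alpha)_f$ to be the desuspension of $\alpha_{\Sigma f}$.

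An element $m$ of the lattice $\check T^d=\Hom(\bT^d,T)$ acts compatibly on $L^dX$ and on $G$, by
\[
(m\gamma)(s)=m(s)\gamma(s),\qquad m(r,g)=(r,g+m(r)).
\]
It therefore acts on the sheaf $\bh_G(L^dX)$, covering its action on $S_G$. This action is natural and multiplicative, and it commutes with $\delta$ because $\Sigma(mf)=m\Sigma f$.

\begin{definition}\label{def:loop}
Let $\iota:S_T\to S_G=S_{\bT^d}\times S_T$ be the inclusion of the fibre over $t$ if $d=2$, and over $q$ if $d=1$. The lattice $\check T^d$ acts on this fibre as the deck group of the covering $\zeta:S_T\to E$. The theory
\[
X\longmapsto\big(\zeta_*\,\iota^*\,\bh_G(L^dX)\big)^{\check T^d}
\]
is denoted by $\Ell^*_{T,t}$ if $d=2$, and by $\cF^*_{T,q}$ if $d=1$.
\end{definition}

\begin{remark}\label{rem:sheet}
Over an evenly covered open set, an invariant section is the same as a section on one sheet. So the theory is locally identified with $\iota^*\bh_G(L^dX)$.
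\end{remark}

\subsection{A local description}

\begin{notation}
Fix $\cS$ and $a=[t\cdot x]\in E$. Put $D=\R^d\times\Z^{2-d}$, so that $\bT^d=D/\Z^2$, and put $Q=T/T(a)$. Define
\[
\begin{array}{ll}
\gamma_x:X^a\to L^dX,\quad&\gamma_x(z)(s)=\pi(s\cdot x)\,z,\\[2pt]
\rho:G\to Q,&\rho(s,g)=g-\pi(s\cdot x),
\end{array}
\]
where $s\in D$. Both are well defined because $\pi(x_1),\pi(x_2)\in T(a)$. The map $\gamma_x$ is an embedding, and it is equivariant when $G$ acts on $X^a$ through the surjection $\rho$.

For $y\in\ft^2$, let $p(t',y)\in S_G$ be the image of $(t'_1,\dots,t'_d,\,t'\cdot y)\in\fg_\C$. Here $t'$ ranges over pairs with $\mathrm{Im}(t'_1/t'_2)>0$, subject to $t'_2=1$ if $d=1$. Since $t'_1,t'_2$ is a real basis of $\C$, the map $p$ is a local homeomorphism.
\end{notation}

\begin{lemma}\label{lem:loops}
There is an open neighbourhood $\Omega$ of $p(t,x)$ in $S_G$ such that $(L^dX)_\Omega\subset\gamma_x(X^a)$ for all $X$ in $\cC_\cS$.
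\end{lemma}

\begin{proof}
For each $A\in\cS$, the group $\pi^{-1}(A)^2$ is closed in $\ft^2$ and contains $\Lie(A)^2$ as an open subgroup. So $x$ has an open neighbourhood $N$ such that, for $y\in N$ and $A\in\cS$,
\begin{equation}\label{eq:near}
\pi(y_1),\pi(y_2)\in A\quad\Longrightarrow\quad y-x\in\Lie(A)^2.
\end{equation}
Let $\Omega$ be the set of all $p(t',y)$ with $y\in N$.

Suppose that a loop $\gamma$ has isotropy group $J$, and that $p(t',y)\in S_J$ with $y\in N$. For a character $(n,\mu)\in J^\perp\subset\Z^d\times\hat T$, this says that
\[
\begin{array}{ll}
(n_1+\mu(y_1))\,t'_1+(n_2+\mu(y_2))\,t'_2=0\quad&\text{if }d=2,\\[2pt]
(n_1+\mu(y_1))\,t'_1+\mu(y_2)\in\Z&\text{if }d=1.
\end{array}
\]
Hence $n_j+\mu(y_j)=0$ for $j\leq d$, and $\mu(y_2)\in\Z$ if $d=1$. In both cases every character in $J^\perp$ is trivial on $(s,\pi(s\cdot y))$ for all $s\in D$. These elements therefore lie in $J$, which gives
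\[
\gamma(s)=\pi(s\cdot y)\,\gamma(0)\qquad(s\in D).
\]
Taking $s\in\Z^2$ shows that $\pi(y_1)$ and $\pi(y_2)$ lie in the isotropy group $A\in\cS$ of $\gamma(0)$. By \eqref{eq:near}, we may replace $y$ by $x$ in the last formula. Thus $\gamma(0)\in X^a$ and $\gamma=\gamma_x(\gamma(0))$.
\end{proof}

\begin{proposition}\label{prop:local}
The theories $\Ell^*_{T,t}$ and $\cF^*_{T,q}$ are multiplicatively locally Borel.
\end{proposition}

\begin{proof}
Apply Remark \ref{rem:sheet} to the sheet $w\mapsto p(t,x)+(0,w)$ over a small neighbourhood of $a$. Let $h_G$ act on holomorphic functions of $w$ through this map, and let $h_T$ act through $\ft_\C\to S_T$.

These two actions agree on $h_Q$, because $\rho|_T$ is the quotient map and $\rho$ sends $p(t,x)$ to $0\in S_Q$. To see the latter, note that the derivative of $\rho$ sends $(t_1,\dots,t_d,t\cdot x)$ to $0$ if $d=2$, and to the image of $x_2$ if $d=1$. That image lies in $\check Q$, since $\pi(x_2)\in T(a)$.

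Over a neighbourhood of $w=0$ which is the same for all $X$ in $\cC_\cS$, we now have
\[
\iota^*\bh_G(L^dX)\;\cong\;h_G^*(X^a)\otimes_{h_G}\cO\;\cong\;h_Q^*(X^a)\otimes_{h_Q}\cO\;\cong\;h_T^*(X^a)\otimes_{h_T}\cO.
\]
The first map is $\gamma_x^*$, which is an isomorphism by Lemmas \ref{lem:loc} and \ref{lem:loops}. The other two come from Lemma \ref{lem:change}. All three are natural maps of algebras which commute with $\delta$. For the first, this holds because $\Sigma\gamma_x$ is the collapse $S^1\wedge X^a_+\to(S^1\wedge X)^a$ followed by $\gamma_x$.

If $h=H$, the last term is $\cB_a(X)$. If $h=K$, Lemma \ref{lem:chern} identifies it with $\cB_a(X)$ over a smaller neighbourhood.
\end{proof}

\begin{corollary}\label{cor:AB}
On all finite $T$-CW complexes, there are unique multiplicative isomorphisms of cohomology theories
\[
\Ell^*_{T,t}\cong\cG^*_{T,t}\qquad\text{and}\qquad\cF^*_{T,q}\cong(\sigma_{T,\tau})_*\,\cG^*_{T,\tau}.
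\]
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:local} with Theorem \ref{thm:unique}.
\end{proof}

\section{Kitchloo's theory}

Finally we recall the level $k$ theory of \cite[Chapter 5]{S1}. It differs from $\cF$ only in the action of the lattice, so it too is locally Borel. We keep $d=1$ and $G=\bT\times T$.

\begin{notation}
Let $\widetilde{LT}$ be the central extension of the loop group by $U(1)$ associated to a positive definite form on $\check T$. Let $\mathsf H_k$ be the Hilbert sum of countably many copies of each irreducible positive energy representation of $\bT\ltimes\widetilde{LT}$ of level $k$. This group contains $G\times U(1)$. Every character of $T$ is a weight of one of these representations \cite[Chapter 9]{PS}, and they may be tensored with any character of $\bT$. So every character of $G$ occurs in $\mathsf H_k$ infinitely often.

For a separable Hilbert representation with this property and a compact $G$-space $Y$, the index of a family of Fredholm operators is a natural isomorphism
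\[
\ind:\pi_0\Map_G(Y,\Fred(\mathsf H_k))\xrightarrow{\ \cong\ }K^0_G(Y;\Z);
\]
see \cite{Ma} and \cite[Appendix 3]{AS}. The central circle acts trivially on $\Fred(\mathsf H_k)$, so we omit it from the notation.
\end{notation}

\begin{definition}
Give the groups on the left the module structure, odd part and suspension supplied by the index, and form the sheaf ${}^k\cK(LX)$ from them as in Definition \ref{def:lim}. An element $m\in\check T$ sends a family $F$ on the translate $mY$ to the family
\[
F^m_y=u_m^{-1}F_{my}\,u_m
\]
on $Y$, where $u_m$ is the action on $\mathsf H_k$ of a lift of $m$ to $\widetilde{LT}$. Put
\[
{}^k\cF^*_{T,q}(X)=\big(\zeta_*\,\iota^*\,{}^k\cK(LX)\big)^{\check T},\qquad\cL^k_q={}^k\cF^*_{T,q}(\pt).
\]
\end{definition}

\begin{corollary}\label{cor:C}
On all finite $T$-CW complexes, there is a unique isomorphism of cohomology theories
\[
{}^k\cF^*_{T,q}\cong(\sigma_{T,\tau})_*\,\cG^*_{T,\tau}\otimes_{\cO_{C_{T,q}}}\cL^k_q
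\]
which is the identity on a point.
\end{corollary}

\begin{proof}
The index identifies ${}^k\cK(LX)$ with $\cK_G(LX)$. A lift of $m$ normalises $G\times U(1)$, so there is a character $\chi_m$ of $G$ such that $u_m\,g\,u_m^{-1}=\chi_m(g)\,m(g)$ as operators on $\mathsf H_k$. In other words, $u_m$ is an isomorphism of representations $\mathsf H_k\cong\C_{\chi_m}\otimes m^*\mathsf H_k$. It carries $F^m$ to $1\otimes m^*F$, whence
\[
\ind(F^m)=[\C_{\chi_m}]\cdot m^*\ind(F).
\]
Multiplication by a character is natural and $\cO$-linear, and commutes with suspension and periodicity. So the lattice again acts by isomorphisms of theories covering its action on $S_G$, and ${}^k\cF^*_{T,q}$ is a theory. As in Remark \ref{rem:sheet}, it is locally isomorphic to $\iota^*\cK_G(LX)$, and hence to $\cF^*_{T,q}$. It is therefore locally Borel by Proposition \ref{prop:local}, and Theorem \ref{thm:unique} applies.
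\end{proof}

\end{document}
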